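\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dto}{\overset{d}{\longrightarrow}}

\title{A short proof of the limit theorems for smooth mesoscopic linear
statistics of random permutation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bahier and Najnudel showed that a smooth mesoscopic linear statistic of an Ewens
permutation matrix is asymptotically Gaussian if the test function does not
vanish at zero, and converges to a sum over a scale-invariant Poisson process if
it does. We give a short, self-contained proof of their full theorem, with no
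coupling. Once a single cycle is deleted from the permutation, the Laplace
transform of the statistic is given by a Cauchy integral that can be estimated by
taking absolute values. This one estimate yields the mean, the variance and both
limit laws.
\end{abstract}

\subsection*{Notation}
Both $A=\bigO(B)$ and $A\ll B$ stand for $|A|\le CB$, where $C$ depends only on
the Ewens parameter $\theta$, the test function $f$ and the constants in
\eqref{eq:hyp}. All limits and asymptotic estimates refer to $n\to\infty$. The
length of a cycle $c$ is $|c|$, and $[t^m]F(t)$ is the coefficient of $t^m$ in a
power series $F$.

\section{Introduction}

The eigenvalues of a permutation matrix are determined by the cycle lengths, so
that linear statistics of the spectrum are sums over cycles. Wieand \cite{Wie}
obtained a central limit theorem for the number of eigenvalues in a fixed arc,
and Bahier \cite{Bah} considered mesoscopic arcs. For a fixed smooth test
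function, Ben Arous and Dang \cite{BD} found non-Gaussian, infinitely divisible
limits. Smooth test functions at mesoscopic scales were treated by Bahier and
Najnudel \cite{BN}, whose main theorem is the subject of this note.

The proof in \cite{BN}, which is the only one we know of, compares the cycle
counts with independent Poisson variables through the Feller coupling. It uses an
$L^2$ comparison in the Gaussian case and a different, $L^1$ comparison in the
Poisson case, and it imports the necessary bounds from
\cite[Lemmas 4.4, 4.6 and 4.8]{BD}. We replace the coupling, these lemmas and both
comparisons by Proposition~\ref{prop:key}, which is proved directly from the
definition of the Ewens measure. No result of \cite{BN} or \cite{BD} is assumed.

Our method belongs to the analytic approach to random permutations. Singularity
analysis \cite{FO} was applied to linear statistics by Hughes, Najnudel,
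Nikeghbali and Zeindler \cite{HNNZ}. Manstavi\v{c}ius \cite{M96,M09}, following
ideas of Hal\'asz, estimated Cauchy integrals without leaving the unit disc, as we
do. The closest relatives of Proposition~\ref{prop:key} are his mean value
theorems for multiplicative functions on permutations and those of Zacharovas
\cite{Z1,Z2}. These cover much more general weights, at the price of finer
estimates or of a Tauberian theorem. Splitting off the cycle that contains $1$ is
also classical (see \cite{ABT}). The observation made here is that the
contribution of this cycle may simply be discarded, and that the triangle
inequality then suffices for every $\theta>0$.

Let us now fix the setting. Given $\theta>0$, let $\sigma_n\in\mathfrak{S}_n$ have
the Ewens distribution
\[
\mathbb{P}(\sigma_n=\sigma)=\frac{\theta^{K(\sigma)}}{\theta(\theta+1)\cdots(\theta+n-1)},
\]
with $K(\sigma)$ the number of cycles of $\sigma$. Let $m_n(w)\ge0$ be the
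multiplicity of $w$ as an eigenvalue of the permutation matrix of $\sigma_n$. The
test function $f:\mathbb{R}\to\mathbb{C}$ is required to satisfy, for some $M>0$
and $\alpha>1$,
\begin{equation}\label{eq:hyp}
f\in\mathcal{C}^2(\mathbb{R}),\qquad f',f''\in L^1(\mathbb{R}),\qquad
|f(x)|\le \frac{M}{(1+|x|)^{\alpha}}\quad(x\in\mathbb{R}).
\end{equation}
For a scale $\delta_n>0$, the two statistics of interest are
\[
X_n(f)=\sum_{x\in\mathbb{R}}m_n(e^{ix})f\Big(\frac{x}{2\pi\delta_n}\Big),\qquad
X'_n(f)=\sum_{x\in(-\pi,\pi]}m_n(e^{ix})f\Big(\frac{x}{2\pi\delta_n}\Big).
\]
As in \cite{BN}, we put $\hat f(0)=\int_{\mathbb{R}}f$ and, for $x>0$,
\[
\Xi_f(x)=\sum_{k\in\mathbb{Z}}f(kx)-f(0)\mathbf{1}_{x>1}-\frac{\hat f(0)}{x}.
\]
For a complex random variable, $\Var X$ means $\E[(X-\E X)^2]$, and either square
root may be taken in $\sqrt{\Var X}$. This is the reading required by the factor
$f(0)^2$ below.

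\begin{theorem}[Bahier and Najnudel]\label{thm:main}
Suppose that \eqref{eq:hyp} holds, that $\delta_n\to0$ and that
$n\delta_n\to\infty$.
\begin{enumerate}
\item[(i)] When $f(0)\neq0$,
\begin{align*}
\E X_n(f)&=n\delta_n\hat f(0)-\theta f(0)\log\delta_n+\bigO(1),\\
\Var X_n(f)&=-\theta f(0)^2\log\delta_n+\bigO\big(\sqrt{-\log\delta_n}\big),
\end{align*}
and $(X_n(f)-\E X_n(f))/\sqrt{\Var X_n(f)}\dto\mathcal{N}(0,1)$.
\item[(ii)] Let $\mathcal{X}$ be a Poisson process on $(0,\infty)$ with intensity
$\theta\,dx/x$. When $f(0)=0$, the series $Z=\sum_{x\in\mathcal{X}}\Xi_f(x)$
converges absolutely almost surely, and
\[
X_n(f)-n\delta_n\hat f(0)\dto Z.
\]
\item[(iii)] If moreover $\delta_n=o(n^{-1/\alpha})$, with $\alpha$ as in
\eqref{eq:hyp}, then (i) and (ii) also hold for $X'_n(f)$.
\end{enumerate}
\end{theorem}

\section{Expression of $X_n(f)$ as a sum over cycles}

From now on we write $\delta$ for $\delta_n$. Define
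\[
h(y)=\sum_{k\in\mathbb{Z}}f(k/y)-y\hat f(0),\qquad y>0.
\]
A cycle of length $\ell$ produces the $\ell$-th roots of unity as eigenvalues, so
it adds $h(\ell\delta)+\ell\delta\hat f(0)$ to $X_n(f)$. The lengths sum to $n$,
whence
\[
Y_n:=X_n(f)-n\delta\hat f(0)=\sum_{c\text{ cycle of }\sigma_n}h(|c|\delta).
\]
This reduction and the next lemma have equivalents in \cite[Section 2]{BN}. In
place of the Poisson summation formula used there, we view $h$ as an error in the
trapezoidal rule, as is done in \cite{BD} for periodic functions.

\begin{lemma}\label{lem:h}
The function $h$ is continuous, and
\[
h(y)-f(0)\ll y\quad(0<y\le1),\qquad h(y)\ll\frac1{1+y}\quad(y>0).
\]
\end{lemma}

\begin{proof}
For $k\ne0$ we have $|f(k/y)|\le M(y/|k|)^\alpha$. This gives locally uniform
convergence of the series, hence continuity, and it gives the first bound. In
particular $h$ is bounded on $(0,1]$. Next, for $a\in\mathbb{R}$ and $x>0$, two
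integrations by parts show that
\[
\frac{f(a)+f(a+x)}2-\frac1x\int_a^{a+x}f=\int_0^x\frac{s(x-s)}{2x}\,f''(a+s)\,ds.
\]
The kernel on the right lies between $0$ and $x/8$. Taking $x=1/y$ and summing
over $a\in x\mathbb{Z}$, we obtain $|h(y)|\le\|f''\|_1/(8y)$.
\end{proof}

\section{Deleting one cycle}

Let $L_n$ be the length of the cycle of $\sigma_n$ that contains $1$, and let
\[
S_n=Y_n-h(L_n\delta)
\]
be the sum over the other cycles. For $z\in\mathbb{C}$ and $|t|<1$, set
\[
G(t)=\exp\Big(\theta\sum_{\ell\ge1}e^{zh(\ell\delta)}\frac{t^\ell}{\ell}\Big).
\]
When $z=0$, this is $(1-t)^{-\theta}$. We also need the binomial coefficients
\[
b_n=[t^{n-1}](1-t)^{-\theta-1}=\frac{(\theta+1)\cdots(\theta+n-1)}{(n-1)!}
\sim\frac{n^\theta}{\Gamma(\theta+1)}.
\]

\begin{lemma}\label{lem:exact}
For integers $0\le k<n$,
\begin{equation}\label{eq:exact}
\E\big[e^{zS_n}\mathbf{1}_{L_n>k}\big]=\frac1{b_n}\,[t^{n-k-1}]\frac{G(t)}{1-t}.
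\end{equation}
Moreover, $Y_n-S_n$ is $\bigO(1)$ and tends to $0$ in probability.
\end{lemma}

\begin{proof}
If $\sum_\ell\ell a_\ell=m$, exactly $m!/\prod_\ell\ell^{a_\ell}a_\ell!$ elements
of $\mathfrak{S}_m$ have $a_\ell$ cycles of length $\ell$ for each $\ell$.
Expanding the exponential therefore gives
\[
m!\,[t^m]G(t)=\sum_{\tau\in\mathfrak{S}_m}\ \prod_{c\text{ cycle of }\tau}
\theta e^{zh(|c|\delta)}.
\]
A permutation with $L_n=\ell$ consists of one of the $(n-1)!/(n-\ell)!$ cycles of
length $\ell$ through $1$, which has weight $\theta$, and of an arbitrary
permutation of the other $n-\ell$ points. Hence
$\E[e^{zS_n}\mathbf{1}_{L_n=\ell}]=b_n^{-1}[t^{n-\ell}]G(t)$, and summing over
$k<\ell\le n$ proves \eqref{eq:exact}.

At $z=0$ we get $\mathbb{P}(L_n>k)=b_{n-k}/b_n$, which tends to $1$ if $k=o(n)$.
As $1/\delta=o(n)$, it follows that $L_n\delta\to\infty$ in probability. The last
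assertion now follows from $h(y)\ll1/(1+y)$.
\end{proof}

The purpose of the deletion is the factor $1/(1-t)$ in \eqref{eq:exact}. It raises
the order of the singularity at $t=1$ from $\theta$ to $\theta+1>1$, so that no
cancellation is needed in Cauchy's integral. Put $\gamma=\min(1,\theta)$ and
\[
\Lambda_n(z)=\theta\sum_{\ell\ge1}\frac{e^{zh(\ell\delta)}-1}{\ell}.
\]

\begin{proposition}\label{prop:key}
There is $\rho\in(0,1]$, depending only on $f$ and $\theta$, such that uniformly
for $n\ge2$ and complex $|z|\le\rho$,
\[
\E\,e^{zS_n}=e^{\Lambda_n(z)}\Big(1+\bigO\big((n\delta)^{-\gamma/2}\big)\Big).
\]
\end{proposition}

\begin{proof}
For $|z|\le1$, Lemma~\ref{lem:h} gives
$u_\ell:=e^{zh(\ell\delta)}-1\ll|z|/(1+\ell\delta)$. In particular, the series
$\Lambda_n$ converges uniformly on this disc. We have
\[
G(t)=\frac{e^{\Lambda_n(z)+V(t)}}{(1-t)^{\theta}},\qquad\text{where}\quad
V(t)=\theta\sum_{\ell\ge1}u_\ell\,\frac{t^\ell-1}{\ell},
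\]
so that \eqref{eq:exact} with $k=0$ reads
\begin{equation}\label{eq:error}
e^{-\Lambda_n(z)}\,\E\,e^{zS_n}-1
=\frac1{b_n}\,[t^{n-1}]\frac{e^{V(t)}-1}{(1-t)^{\theta+1}}.
\end{equation}
Let $|t|<1$ and $x=|1-t|/\delta$. Since
$|1-t^\ell|\le\min(2,\ell\delta x)\le3\ell\delta x/(1+\ell\delta x)$,
\[
V(t)\ll|z|\sum_{\ell\ge1}\frac{\delta x}{(1+\ell\delta)(1+\ell\delta x)}
\le|z|\int_0^\infty\frac{x\,dy}{(1+y)(1+xy)},
\]
and the integral is at most
\[
\int_0^{1/\sqrt x}\frac{x\,dy}{1+xy}+\int_{1/\sqrt x}^\infty\frac{dy}{y(1+y)}
=2\log(1+\sqrt x).
\]
We can thus choose $\rho$ so that $|V(t)|\le\gamma\log(1+\sqrt x)$ whenever
$|z|\le\rho$. As $\gamma\le1$, this implies
\[
|e^{V(t)}-1|\le(1+\sqrt x)^\gamma-1\le x^{\gamma/2}
=\delta^{-\gamma/2}\,|1-t|^{\gamma/2}.
\]
Now apply Cauchy's formula on the circle $t=re^{i\varphi}$, $|\varphi|\le\pi$,
with $r=1-1/n$. Here $r^{1-n}\le e$ and
\[
|1-t|^2=n^{-2}+4r\sin^2(\varphi/2)\gg(1/n+|\varphi|)^2.
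\]
Because $\gamma/2<\theta$, the right-hand side of \eqref{eq:error} is
\[
\ll n^{-\theta}\delta^{-\gamma/2}\int_{-\pi}^{\pi}
\Big(\frac1n+|\varphi|\Big)^{\gamma/2-\theta-1}d\varphi
\ll(n\delta)^{-\gamma/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} (i)}\label{sec:i}

Let $v_n=-\theta\log\delta$, which tends to infinity, and let $N$ be a real
standard Gaussian variable. We prove that, whatever the value of $f(0)$,
\begin{equation}\label{eq:three}
\begin{gathered}
\E Y_n=v_nf(0)+\bigO(1),\qquad \Var Y_n=v_nf(0)^2+\bigO(\sqrt{v_n}),\\
(Y_n-\E Y_n)/\sqrt{v_n}\dto f(0)N.
\end{gathered}
\end{equation}
This implies (i). Indeed, if $f(0)\ne0$ then
$\sqrt{\Var Y_n}=\pm(1+o(1))f(0)\sqrt{v_n}$, and the sign does not matter because
$N$ is symmetric.

Suppose first that $f$ is real. We use the standard quasi-power argument (see
\cite{Hwa}). For $|z|\le\rho$, Lemma~\ref{lem:h} gives
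\[
\Lambda_n(z)=\theta\sum_{\ell\le1/\delta}\frac{e^{zf(0)}-1+\bigO(\ell\delta)}{\ell}
+\bigO\Big(\sum_{\ell>1/\delta}\frac1{\ell^2\delta}\Big)
=v_n(e^{zf(0)}-1)+\bigO(1).
\]
By Proposition~\ref{prop:key}, for large $n$ the holomorphic function
$e^{-\Lambda_n(z)}\E\,e^{zS_n}$ stays within $1/2$ of $1$. Taking its principal
logarithm, we can write
\[
\E\,e^{zS_n}=\exp\big(v_n(e^{zf(0)}-1)+R_n(z)\big),\qquad|z|<\rho,
\]
with $R_n$ holomorphic, $R_n(0)=0$ and $R_n(z)\ll1$. By Cauchy's inequalities,
$R_n'$ and $R_n''$ are $\bigO(1)$ for $|z|\le\rho/2$. The first two derivatives of
the exponent at $0$ are therefore
\[
\E S_n=v_nf(0)+\bigO(1),\qquad\Var S_n=v_nf(0)^2+\bigO(1).
\]
For fixed real $s$ and $z=is/\sqrt{v_n}$, we have $R_n(z)\ll|z|\to0$, and so
\[
\E\exp\Big(is\,\frac{S_n-v_nf(0)}{\sqrt{v_n}}\Big)\longrightarrow e^{-s^2f(0)^2/2}.
\]
Thus \eqref{eq:three} holds for $S_n$. Adding the bounded variable $Y_n-S_n$
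changes the mean by $\bigO(1)$ and leaves the limit law unchanged. By the
Cauchy--Schwarz inequality, it changes the variance by
$\bigO(1+\sqrt{\Var S_n})=\bigO(\sqrt{v_n})$. This proves \eqref{eq:three} for
real $f$.

For complex $f$, note that $Y_n$ is linear in $f$, and that every real linear
combination of $\operatorname{Re}f$ and $\operatorname{Im}f$ satisfies
\eqref{eq:hyp}. The three assertions of \eqref{eq:three} follow from the real case
by linearity, polarization and the Cram\'er--Wold theorem, respectively.

\section{Proof of Theorem~\ref{thm:main} (ii)}\label{sec:ii}

Since $Y_n$ and $\Xi_f$ are linear in $f$, the Cram\'er--Wold theorem again lets
us take $f$ real. As $f(0)=0$, we have $\Xi_f(x)=h(1/x)$, and Lemma~\ref{lem:h}
gives $h(y)\ll y/(1+y)^2$.

Campbell's theorem \cite[Section 3.2]{Kin} says that if $g$ is real, bounded and
integrable for the intensity $\mu$ of a Poisson process, then the sum of $g$ over
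the process converges absolutely almost surely and has moment generating function
$\exp\int(e^{zg}-1)\,d\mu$. The measure $dx/x$ is invariant under $x\mapsto1/x$,
so the theorem applies to $g=\Xi_f$. Hence $Z$ converges absolutely almost surely
and, for fixed $z\in[-\rho,\rho]$,
\[
\E\,e^{zZ}=\exp\Big(\theta\int_0^\infty\Phi(y)\,dy\Big),\qquad\text{where}\quad
\Phi(y)=\frac{e^{zh(y)}-1}{y}.
\]
The function $\Phi$ is continuous and $\Phi(y)\ll(1+y)^{-2}$. Since
$\delta\lceil y/\delta\rceil\ge y$, dominated convergence gives
\[
\Lambda_n(z)=\theta\int_0^\infty\Phi\big(\delta\lceil y/\delta\rceil\big)\,dy
\longrightarrow\theta\int_0^\infty\Phi(y)\,dy.
\]
By Proposition~\ref{prop:key}, $\E\,e^{zS_n}\to\E\,e^{zZ}<\infty$ for every
$z\in[-\rho,\rho]$. Convergence of moment generating functions on a neighbourhood
of $0$ implies convergence in distribution \cite{Cur}, so $S_n\dto Z$. Since
$Y_n-S_n\to0$ in probability, $Y_n\dto Z$.

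\section{Proof of Theorem~\ref{thm:main} (iii) and related statements}

Here we use the same tail bound as \cite{BN}. For each $k\neq0$, the interval
$((2k-1)\pi,(2k+1)\pi]$ contains $n$ eigenangles counted with multiplicity, and
each of them satisfies $|x|\ge\pi|k|$. Therefore
\[
|X_n(f)-X'_n(f)|\le nM\sum_{k\ne0}\Big(\frac{2\delta}{|k|}\Big)^\alpha
\ll n\delta^\alpha\longrightarrow0.
\]
It follows that $Y_n'=X_n'(f)-n\delta\hat f(0)$, like $Y_n$, is linear in $f$ and
differs from $S_n$ by a variable that is $\bigO(1)$ and tends to $0$ in
probability. Sections~\ref{sec:i} and~\ref{sec:ii} used nothing else about $Y_n$,
so they apply to $Y_n'$. The proof of Theorem~\ref{thm:main} is complete.

We end with two by-products.
\begin{itemize}
\item Applying \eqref{eq:three} to $\operatorname{Re}f$ and $\operatorname{Im}f$
gives the Hermitian form of the variance estimate:
$\E|Y_n-\E Y_n|^2=v_n|f(0)|^2+\bigO(\sqrt{v_n})$.
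\item If $f$ is real and $f(0)=0$, Section~\ref{sec:ii} shows that
$\E\,e^{\pm\rho Y_n}$ is bounded in $n$. Hence all moments converge in (ii) as
well.
\end{itemize}

\end{document}
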